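# Exact electron beams of cylindrically symmetric spin polarization: classification and conservation of the topological charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monochromatic electron beams of cylindrically symmetric spin polarization are classified without the paraxial approximation. Unless uniformly polarized, every such beam is an eigenstate of the total angular momentum $J_z$. Its topological charge is the same in all planes where it is defined and the axis is free of singularities, and every value between $0$ and $-\mathrm{sgn}\,j$ occurs for every eigenvalue $j$. The conservation follows from a law valid for all forward beams: the polarization at transverse infinity cannot depend on the plane. The angular-momentum theorem and the conservation law are both false for the paraxial equation.

## I. Introduction

The polarization of a beam of light or electrons can vary over the cross section. For light, this gives cylindrical-vector beams [1] and full Poincaré beams [2]. For electrons, Wang and Li [3] constructed eigenstates of $J_z$ whose spin polarization is cylindrically symmetric and forms a skyrmion texture. For a paraxial Gaussian example with $j\ge\frac12$, they found the topological charge $q=-\frac12[1+j/(j^2+\frac14)]$ in every plane. Relativistic vortex beams [4] and their spin textures [5] have since been studied, as have particular nonparaxial skyrmionic fields of light [6].

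The propagation of the charge is understood mainly in the paraxial theory. Gao *et al.* [7] constructed beams of any integer charge, and showed that the charge can jump when the two components have different foci. Two-mode Laguerre–Gaussian textures with a common waist were recently classified, and they conserve their charge [8]. The general conservation results [9] assume boundary conditions at infinity in all intermediate planes. This leaves three questions about the exact wave equation. Which beams have a symmetric polarization? Can their charge change? Which values can it take? We answer all three.

As in Ref. [3], a *beam* is a normalized superposition of forward plane waves of wave number $k$,

$$
\Psi(\mathbf x)=\frac1{2\pi}\int_{\kappa<k}\psi(k_x,k_y)\,e^{i\mathbf k\cdot\mathbf x}\,dk_x\,dk_y,\qquad \int|\psi|^2dk_x\,dk_y=1, \tag{1}
$$

where $\kappa^2=k_x^2+k_y^2$ and $k_z=(k^2-\kappa^2)^{1/2}$. No smoothness of $\psi$ is assumed, and the spectrum may reach the grazing circle $\kappa=k$. Each component of $\Psi=(\Psi_+,\Psi_-)^T$ is an entire function of $x,y,z$. The spin polarization is $\mathbf s=\Psi^\dagger\boldsymbol\sigma\Psi/\Psi^\dagger\Psi$.

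Equation (1) also covers the Dirac equation exactly. With $\hbar=c=1$, a positive-energy solution of energy $E$ has upper components $\Psi$ and lower components $\boldsymbol\sigma\cdot\mathbf p\,\Psi/(E+m_e)$, where $k^2=E^2-m_e^2$. Its Foldy–Wouthuysen wave function [10] is a constant multiple of $\Psi$, so $\mathbf s$ is its Foldy–Wouthuysen spin polarization.

Let $(r,\phi,z)$ be cylindrical coordinates. We call $\mathbf s$ *symmetric with winding $n$* if rotating $\mathbf x$ through $\theta$ about the $z$ axis rotates $\mathbf s$ through $n\theta$ about that axis. Cylindrical symmetry is the case $n=1$. We take $n\ge1$, since exchanging the components reverses the sign of $n$. With the sign convention of Ref. [3], the charge inside the radius $R$ is [3,7]

$$
q(R,z)=-\frac1{4\pi}\int_{r<R}\mathbf s\cdot(\partial_x\mathbf s\times\partial_y\mathbf s)\,dx\,dy=\frac n2\,[\,s_z(R,z)-s_z(0,z)\,]. \tag{2}
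$$

At zeros of $\Psi$, $s_z$ is defined by continuity in $r$. The charge $q(z)$ is the limit of Eq. (2) as $R\to\infty$, when that limit exists.

Our results for a beam whose polarization is symmetric with winding $n$ and is not uniform are as follows.

**(a)** *There is an integer $m$ such that*

$$
\Psi=\begin{pmatrix}F_+(r,z)\,e^{im\phi}\\ F_-(r,z)\,e^{i(m+n)\phi}\end{pmatrix}. \tag{3}
$$

*The beam is therefore an eigenstate of $L_z+\frac n2\sigma_z$ with eigenvalue $j=m+\frac n2$. For $n=1$ this operator is $J_z$.*

**(b)** *Suppose $j\ne0$, which is automatic for odd $n$. There is a constant $\zeta\in[-1,1]$ such that*

$$
q(z)=\frac n2\,(\zeta-\mathrm{sgn}\,j) \tag{4}
$$

*in every plane where $q(z)$ exists. The only possible exceptions are isolated planes in which $\mathbf s$ has a discontinuity on the axis.*

**(c)** *For every $n$, every nonzero $j\in\mathbb Z+\frac n2$ and every $\zeta\in[-1,1]$, there is a beam whose polarization is continuous in all of space and whose charge exists and equals (4) in every plane. For $n=1$, the transverse polarization at $z=0$ can be chosen radial or azimuthal.*

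These statements are proved in the next three sections.

## II. Symmetric polarization fixes the angular momentum

The $m$th azimuthal harmonic of a component of $\Psi$ is $H_{|m|}[f]\,e^{im\phi}$, where $f\in L^2(\kappa\,d\kappa)$ and

$$
H_\mu[f](r,z)=\int_0^k f(\kappa)J_\mu(\kappa r)e^{ik_zz}\kappa\,d\kappa
=r^\mu\int_0^k\Lambda_\mu\big(r\sqrt{k^2-t^2}\big)\,e^{itz}\,d\eta(t). \tag{5}
$$

Here $\Lambda_\mu(x)=\mu!\,(2/x)^\mu J_\mu(x)$ is entire in $x^2$, with $\Lambda_\mu(0)=1$. The finite, absolutely continuous complex measure $\eta$ is $f\kappa^{\mu+1}d\kappa/(2^\mu\mu!)$ written in the variable $t=k_z$. If $f\neq0$, the coefficient $\int e^{itz}d\eta$ of $r^\mu$ is a nonzero entire function of $z$.

Write $\Psi_+=\sum A_me^{im\phi}$ and $\Psi_-=\sum B_me^{im\phi}$. Neither component vanishes identically, because $\mathbf s$ is not uniform. Since $\Psi_-/\Psi_+=(s_x+is_y)/(1+s_z)$, the symmetry means that $e^{-in\phi}\Psi_-/\Psi_+$ is independent of $\phi$. Equating its values at two independent angles, clearing denominators and comparing Fourier coefficients gives

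$$
A_mB_{m'+n}=B_{m+n}A_{m'}\qquad\text{for all }m,m'. \tag{6}
$$

In particular, $A_m\not\equiv0$ if and only if $B_{m+n}\not\equiv0$. To prove (a), we assume that this happens for two values $m<m'$ and derive a contradiction.

The lowest powers of $r$ in Eq. (6) give $|m+n|-|m|=|m'+n|-|m'|$. The function $|m+n|-|m|$ is constant for $m\le-n$, strictly increasing on $[-n,0]$, and constant for $m\ge0$. Hence either $0\le m<m'$ or $m<m'\le-n$. In both cases the four Bessel orders can be labelled

$$
\mu_1\ge0,\qquad \mu_2=\mu_1+n,\qquad \mu_3=\mu_1+\ell,\qquad \mu_4=\mu_1+n+\ell,
$$

where $\ell=m'-m\ge1$, and Eq. (6) becomes

$$
U_1U_4=U_2U_3,\qquad U_i(r,z)=\int\Lambda_{\mu_i}\big(r\sqrt{k^2-t^2}\big)e^{itz}d\eta_i(t). \tag{7}
$$

This identity also holds for complex $z$. We shall use complex $z$ to reduce each $U_i$ to a single Bessel beam. The tool is the following variant of the classical estimates for logarithmic derivatives.

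*Let $L_1,\dots,L_4$ be nonzero bounded analytic functions in $\mathrm{Re}\,T>0$. Suppose that $e^{cT}L_i$ is unbounded for every $i$ and every $c>0$. Then there are points $T_N$ such that $L_i(T_N)\ne0$ and $L_i^{(l)}(T_N)/L_i(T_N)\to0$ for all $i$ and all $l\ge1$.*

To prove it, normalize one of the functions so that $|L|\le1$. Its canonical factorization [11] has no factor $e^{-cT}$, by hypothesis. Differentiating the factorization gives

$$
\frac{L'}{L}=\sum_b\frac{2\,\mathrm{Re}\,b}{(T-b)(T+b^*)}+\frac1\pi\int\frac{d\omega(t)}{(T-it)^2}.
$$

Here $b$ runs over the zeros of $L$, the measure $\omega$ is nonnegative, and both $\sum\mathrm{Re}\,b/(1+|b|^2)$ and $\int d\omega/(1+t^2)$ are finite.

On the disc $|T-2R|\le R$ we have $|T+b^*|\ge(R+|b|)/5$ and $|T-it|\ge(R+|t|)/5$. The area mean of $1/|T-b|$ over this disc is at most a constant times $1/(R+|b|)$. The area mean of $|L'/L|$ is therefore at most a constant times

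$$
\sum_b\frac{\mathrm{Re}\,b}{(R+|b|)^2}+\int\frac{d\omega(t)}{(R+|t|)^2},
$$

which tends to zero as $R\to\infty$ by dominated convergence.

The disc contains a number of order $R^2$ of disjoint discs of radius $2$. So there are discs of radius $2$, with centres $T_N$, over which the integral of $\sum_i|L_i'/L_i|$ tends to zero. A zero of $L_i$ within distance $1$ of $T_N$ would make this integral at least $2\pi$, by the argument principle on the circles of radii between $1$ and $2$. Thus, for large $N$, $L_i'/L_i$ is analytic in $|T-T_N|<1$ and its $L^1$ norm there tends to zero. By Cauchy's estimates, it tends to zero at $T_N$ together with all its derivatives. This proves the statement, because $L_i^{(l)}/L_i$ is a polynomial in these quantities with no constant term.

Now let $\alpha_i$ be the smallest point of the support of $\eta_i$. Absolute continuity gives $0\le\alpha_i<k$, so $\kappa_i=(k^2-\alpha_i^2)^{1/2}$ is positive. Put

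$$
L_i(T)=\int e^{-(t-\alpha_i)T}d\eta_i(t).
$$

If $e^{cT}L_i$ were bounded, the Paley–Wiener theorem would place the support of $\eta_i$ in $t\ge\alpha_i+c$. The statement just proved therefore applies. It shows that, for every polynomial $P$,

$$
\frac{\int P(t)e^{-tT_N}d\eta_i}{\int e^{-tT_N}d\eta_i}\longrightarrow P(\alpha_i).
$$

Set $z=iT_N$ in Eq. (7), divide the equation by its value at $r=0$, and take the limit in each Taylor coefficient in $r^2$. The result is

$$
\Lambda_{\mu_1}(\kappa_1r)\Lambda_{\mu_4}(\kappa_4r)=\Lambda_{\mu_2}(\kappa_2r)\Lambda_{\mu_3}(\kappa_3r).
$$

Since $\mu_1+\mu_4=\mu_2+\mu_3$, this says that

$$
J_{\mu_1}(\kappa_1r)J_{\mu_4}(\kappa_4r)=C\,J_{\mu_2}(\kappa_2r)J_{\mu_3}(\kappa_3r),\qquad C>0. \tag{8}
$$

For large $r$, the left side multiplied by $r$ is asymptotic to a sum of two cosines, of frequencies $\kappa_1+\kappa_4$ and $|\kappa_1-\kappa_4|$. The right side must have the same positive frequencies, so $\{\kappa_1,\kappa_4\}=\{\kappa_2,\kappa_3\}$. After exchanging the labels $2$ and $3$ if necessary, we have $\kappa_1=\kappa_2$ and $\kappa_3=\kappa_4$.

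By Siegel's theorem, Bessel functions of distinct nonnegative integer orders have no common positive zero [12, §15.28]. Equation (8) then forces $J_{\mu_1}(\kappa_1r)$ and $J_{\mu_3}(\kappa_3r)$ to have the same positive zeros. The $l$th positive zero of $J_\mu$ is $(l+\frac\mu2-\frac14)\pi+o(1)$ [12, §15.53]. Hence $\kappa_1=\kappa_3$ and $\mu_1=\mu_3$. This contradicts $\mu_3>\mu_1$ and proves (a).

The exact dispersion relation is essential here. Let $\tau=w_0^2+iz/k$ and

$$
g=\tau^{-1}e^{-r^2/2\tau}e^{ikz},\qquad X=w_0(x+iy)/\tau. \tag{9}
$$

Every $X^lg$ with $l=0,1,2,\dots$ is a paraxial solution. The paraxial spinor $(1+X)\,g\,(1,X)^T$ has a cylindrically symmetric polarization, although it contains both $j=\frac12$ and $j=\frac32$.

## III. Polarization at infinity is conserved

The law behind (b) requires no symmetry and holds for any finite number of components.

*For every beam (1) there is a density matrix $\varrho$ such that, for every Hermitian matrix $A$ and every $z$,*

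$$
\liminf_{r\to\infty}\frac{\Psi^\dagger A\Psi}{\Psi^\dagger\Psi}\;\le\;\mathrm{Tr}(\varrho A)\;\le\;\limsup_{r\to\infty}\frac{\Psi^\dagger A\Psi}{\Psi^\dagger\Psi}. \tag{10}
$$

The limits are taken over all points of the plane $z$ where $\Psi\ne0$. In particular, if the middle ratio $\Psi^\dagger A\Psi/\Psi^\dagger\Psi$ has a limit in two planes, the two limits are equal.

The proof is a weighted commutator argument. We construct weights that select the far tail of the beam and almost commute with propagation.

Choose units with $k=1$. Let $\|\cdot\|$ be the $L^2$ norm on a transverse plane, and let $C$ denote absolute constants. Let $S$ be the Fourier multiplier equal to $k_z$ for $\kappa<1$ and to zero elsewhere. It is bounded and self-adjoint, and $\Psi(z)=e^{izS}\Psi(0)$.

For an integer $p\ge1$ and a length $L\ge2p$, define a weight depending only on $x$:

$$
w(x)=h(x)^p,\qquad h(x)=\int_0^x\left(\frac{\sin(t/L)}{t/L}\right)^2dt.
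$$

The function $h$ is odd, increasing and bounded. It satisfies $0\le h'\le1$, and $h(x)\to x$ as $L\to\infty$. Its spectrum lies in $[-2/L,2/L]$. Multiplication by $w$ therefore widens a spectrum by at most $\delta=2p/L\le1$ in the $k_x$ direction.

We first show that, if $\|u\|=1$ and the spectrum of $u$ lies in the unit disc, then

$$
\|wSu-S(wu)\|\le C\big(\epsilon+\epsilon^{1/2}+\delta^{1/2}\big)M,
\qquad M=\|wu\|,\quad \epsilon=pM^{-1/p}. \tag{11}
$$

Take the Fourier transform in $y$. At fixed $k_y$, the spectrum of $u$ in $x$ lies in $[-a,a]$, where $a=(1-k_y^2)^{1/2}$. Put $K(t)=aJ_1(at)/t$. This kernel is integrable and satisfies $|K(t)|\le Ct^{-3/2}$ uniformly in $a\le1$. Its Laplace transform is [12, §13.2]

$$
\int_0^\infty e^{-\lambda t}K(t)\,dt=\sqrt{\lambda^2+a^2}-\lambda,\qquad \mathrm{Re}\,\lambda\ge0.
$$

Define two one-sided operators,

$$
S_\pm v(x)=\mp v'(x)+\int_0^\infty K(t)\,v(x\pm t)\,dt.
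$$

Setting $\lambda=\mp ik_x$ shows that both have the symbol $(a^2-k_x^2)^{1/2}$ for $|k_x|\le a$. For $|k_x|>a$, their symbols have modulus $(k_x^2-a^2)^{1/2}$. Consequently

$$
S_\pm u=Su,\qquad \|(S-S_\pm)(wu)\|\le(3\delta)^{1/2}M. \tag{12}
$$

On the half plane $x>0$ we use $S_+$, which samples only points where the weight is larger:

$$
wSu-S_+(wu)=w'u+\int_0^\infty K(t)\,[w(x)-w(x+t)]\,u(x+t)\,dt. \tag{13}
$$

For $x,t>0$,

$$
0\le w(x+t)-w(x)\le\min\{h(x+t)^p,\;p\,t\,h(x+t)^{p-1}\}.
$$

Let $B=p\,\|h^{p-1}u\|$. By Minkowski's inequality, the norm of Eq. (13) on $x>0$ is at most

$$
B+C\int_0^\infty t^{-3/2}\min(M,tB)\,dt=B+4C(MB)^{1/2}.
$$

The same bound holds on $x<0$ with $S_-$ in place of $S_+$. Hölder's inequality gives $B\le pM^{1-1/p}=\epsilon M$. Together with Eq. (12), this proves Eq. (11).

Next we make $\epsilon$ and $\delta$ small. For every integer $N\ge1$ there is a $p$ such that

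$$
\|x^p\Psi(0)\|>(Np)^p, \tag{14}
$$

where the left side may be infinite. If there were no such $p$, summing the exponential series would show that $e^{c|x|}\Psi(0)$ is square integrable for $c<1/(eN)$. Then $\psi$ would be real analytic in $k_x$ on the whole line, for almost every $k_y$. Since $\psi$ vanishes for $|k_x|>1$, it would vanish identically.

Fix this $p$ and put $M(z)=\|w\Psi(z)\|$. By Fatou's lemma, we can take $L$ so large that $M(0)>(Np)^p$ and $\delta\le1/N$.

As long as $M(z)\ge M(0)/2$, the quantity $\epsilon$ for $u=\Psi(z)$ is at most $2/N$. Equation (11) then gives

$$
\|(\partial_z-iS)(w\Psi)\|\le\gamma M(z),\qquad \gamma=CN^{-1/2}.
$$

Because $S$ is self-adjoint, $|dM/dz|\le\gamma M$. By continuity, $M(z)/M(0)$ stays between $\frac12$ and $2$ for $|z|\le(\ln2)/\gamma$. On this interval, Duhamel's formula for $V_N(z)=w\Psi(z)/M(0)$ gives

$$
\|V_N(z)-e^{izS}V_N(0)\|\le2\gamma|z|.
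$$

Any fixed $z$ belongs to the interval when $N$ is large. Since a constant matrix $A$ commutes with the unitary operator $e^{izS}$,

$$
\int V_N(z)^\dagger AV_N(z)\,dx\,dy-\int V_N(0)^\dagger AV_N(0)\,dx\,dy\longrightarrow0. \tag{15}
$$

Along a subsequence, the density matrices $\int V_N(0)V_N(0)^\dagger dx\,dy$ converge to some $\varrho$. The subsequence depends on neither $A$ nor $z$, and along it the first integral in Eq. (15) tends to $\mathrm{Tr}(\varrho A)$.

That integral is also the integral of $\Psi^\dagger A\Psi/\Psi^\dagger\Psi$ against the measure $|V_N(z)|^2dx\,dy$. The total mass of this measure tends to $1$, by Eq. (15) with $A=1$. Since $|w|\le|x|^p$, its mass in the disc $r\le R$ is at most $(R/Np)^{2p}$, which tends to zero for each $R$. This proves Eq. (10).

We can now prove (b). By (a) and Eq. (5), $F_+=r^{|m|}u_+$ and $F_-=r^{|m+n|}u_-$, where $u_\pm$ are entire in $r^2$ and $z$. The functions $u_\pm(0,z)$ are not identically zero, so their zeros are isolated. The difference $|m+n|-|m|$ has the sign of $j$. It follows that $s_z(0,z)=\mathrm{sgn}\,j$ except in isolated planes, and in an exceptional plane $\mathbf s$ is discontinuous on the axis. In every other plane, Eqs. (2) and (10) with $\zeta=\mathrm{Tr}(\varrho\sigma_z)$ give

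$$
\liminf_{R\to\infty}q(R,z)\le\frac n2(\zeta-\mathrm{sgn}\,j)\le\limsup_{R\to\infty}q(R,z). \tag{16}
$$

This proves (b), and it also constrains the planes in which the charge has no limit.

For comparison, take the paraxial beam with $\Psi_+=g$ focused at $z=0$ and $\Psi_-=Xg$ focused at $z=d>0$, in the notation of Eq. (9). This is the type of example given in Ref. [7]. At infinity the wider Gaussian dominates, so $q=-1$ for $z<d/2$ and $q=0$ for $z>d/2$, while the axis remains regular. By (b), no exact beam behaves in this way. The step that fails for Gaussian tails is Eq. (14).

## IV. Every allowed charge is realized

To prove (c) we must control the tail in every plane. We use the standard expansion of a Hankel transform [13]. If $v$ is smooth and compactly supported on $[0,\infty)$, $\mu\ge0$ and $\nu>-1$, then as $r\to\infty$

$$
\int_0^\infty\kappa^{\nu+1}v(\kappa)J_\mu(\kappa r)\,d\kappa\sim\sum_{l\ge0}\frac{v^{(l)}(0)}{l!}\frac{c_\mu(\nu+l)}{r^{\nu+l+2}},
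\qquad c_\mu(\nu)=\frac{2^{\nu+1}\Gamma(\frac{\mu+\nu+2}2)}{\Gamma(\frac{\mu-\nu}2)}. \tag{17}
$$

Let $\chi$ be a real smooth function equal to $1$ near $\kappa=0$ and to $0$ near $\kappa=k$. For integer $\mu$ and $\nu=\frac12$ or $\frac52$, the coefficient $c_\mu(\nu)$ is nonzero, and we define

$$
G_\mu^\nu=H_\mu[\kappa^\nu\chi]/c_\mu(\nu).
$$

Apply Eq. (17) to $v=\chi e^{ik_zz}$, using $c_\mu(\nu+2)=[\mu^2-(\nu+2)^2]\,c_\mu(\nu)$. At each fixed $z$ this gives

$$
G_\mu^\nu=\frac{e^{ikz}}{r^{\nu+2}}\left[1+\frac{iz}{2k}\,\frac{(\nu+2)^2-\mu^2}{r^2}+O(r^{-4})\right]. \tag{18}
$$

Given $n$, $j$ and $\zeta$, put $m=j-\frac n2$. Take the beam (3), up to normalization, with

$$
F_+=\sqrt{1+\zeta}\;G_{|m|}^{1/2}+H_{|m|}[f_+],\qquad
F_-=\sqrt{1-\zeta}\;G_{|m+n|}^{1/2}+H_{|m+n|}[f_-]. \tag{19}
$$

Here $f_\pm$ are real smooth functions supported in $I=[k/3,2k/3]$. Their contributions decay faster than any power of $r$. Equation (18) therefore gives $s_z\to\zeta$ in every plane, whatever $f_\pm$ are.

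It remains to choose $f_\pm$ so that the texture has no singularities. We use a standard general-position argument in the Fréchet space of pairs $f=(f_+,f_-)$.

Suppose that $\Phi_f$ is a smooth map from a manifold of dimension $d$ to $\mathbb R^{d'}$, with $d'>d$, and depends affinely and continuously on $f$. Suppose also that, at each point, varying $f$ produces every value in $\mathbb R^{d'}$. Each point then has a compact neighbourhood on which $d'$ fixed variations of $f$ give a basis of $\mathbb R^{d'}$. The coefficients of these variations that create a zero in the neighbourhood form a smooth image of a $d$-dimensional set, so they have measure zero. Having no zero there is thus an open and dense condition on $f$. Countably many neighbourhoods suffice, so $\Phi_f$ has no zeros for a residual set of $f$.

Apply this to the reduced amplitudes $u_\pm$ of Sec. III. For $z\ne0$, the function $\Lambda_\mu(\kappa r)e^{ik_zz}$ does not have constant phase modulo $\pi$ on $I$. Real $f_\pm$ therefore produce all complex values of $u_\pm$. For $z=0$, the amplitudes are real and all real values are produced. There are four cases:

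| Map | Domain | $(d,d')$ |
|---|---|---|
| $(u_+,u_-)$ | $r>0,\ z\ne0$ | $(2,4)$ |
| $(u_+,u_-)$ | $r>0,\ z=0$ | $(1,2)$ |
| each of $u_\pm$ | $r=0,\ z\ne0$ | $(1,2)$ |
| each of $u_\pm$ | $r=0,\ z=0$ | $(0,1)$ |

By Baire's theorem, a single pair $f$ avoids zeros in all four cases. For this pair, $\Psi\ne0$ off the axis, and $\mathbf s$ tends to $(\mathrm{sgn}\,j)\,\mathbf e_z$ on the axis, locally uniformly in $z$. Hence $\mathbf s$ is continuous everywhere, and Eq. (4) holds in every plane.

At $z=0$ both $F_\pm$ are real, so for $n=1$ the transverse polarization is radial. Multiplying $F_-$ by $i$ makes it azimuthal and leaves $s_z$ unchanged. This completes the proof of (c). The choice $\zeta=-\mathrm{sgn}\,j$ gives exact skyrmions of any nonzero integer charge $-n\,\mathrm{sgn}\,j$.

As a first example, we return to the beam of Ref. [3]. Up to a sign, it has $F_\pm=H_{j\mp1/2}[f]$ with a Gaussian $f$ and $j\ge\frac12$. With the sharp spectral edge at $\kappa=k$, integration by parts gives

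$$
H_\mu[f](r,0)=kf(k)\,J_{\mu+1}(kr)/r+O(r^{-2}).
$$

Thus $s_z$ oscillates indefinitely between $-1$ and $1$, and the exact beam has no total charge at its waist.

If $f$ is replaced by $f\chi$, Eq. (17) with $c_\mu(0)=\mu$ gives $H_\mu=\mu f(0)e^{ikz}/r^2+O(r^{-4})$. Then $\zeta=-j/(j^2+\frac14)$, and the charge found in Ref. [3] becomes exact. It is one point of the interval $[-1,0]$, selected by the behaviour of the spectrum at $\kappa=0$.

A second example shows that the symmetry hypothesis in (b) cannot be dropped. Fix $z_*>0$ and take

$$
\Psi_+=G_0^{1/2}+2\cos\phi\;G_1^{1/2}+\frac{iz_*\sin\phi}{\sqrt3\,k}\,G_1^{5/2}+H_0[f_+],\qquad \Psi_-=H_0[f_-].
$$

Here $f_\pm$ are complex, smooth and supported in $I$. General position with $(d,d')=(3,4)$ lets us choose them so that $\Psi$ has no zeros in space. By Eq. (18),

$$
e^{-ikz}r^{5/2}\Psi_+=1+2\cos\phi+\frac{i}{2kr^2}\left[z\Big(\frac{25}4+\frac{21}2\cos\phi\Big)+\frac{2z_*}{\sqrt3}\sin\phi\right]+O(r^{-4}).
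$$

The leading term vanishes only at $\phi=\pm2\pi/3$, where the bracket equals $z\pm z_*$. For $|z|\ne z_*$, it follows that $|\Psi_+|$ is bounded below by a positive multiple of $r^{-9/2}$ at large $r$. Since $\Psi_-$ decays faster than any power, $\mathbf s\to\mathbf e_z$.

The degree of the texture is the signed number of zeros of $\Psi_+$, which equals the winding number of $\Psi_+$ on a large circle. This number is $1$ when $z+z_*$ and $z-z_*$ have opposite signs, and $0$ when they have the same sign. Hence $q=-1$ for $|z|<z_*$ and $q=0$ for $|z|>z_*$. The polarization at infinity is the same in all these planes, as Eq. (10) requires, but the charge changes.

## V. Conclusions and discussions

For exact monochromatic electron beams, a nonuniform cylindrically symmetric spin polarization implies a definite value $j$ of $J_z$. The total charge is conserved wherever it exists and the axis is regular. Its possible values form exactly the interval $[-1,0]$ for $j>0$ and $[0,1]$ for $j<0$.

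The proofs use only Eq. (1), so they also apply to the two circular components of the transverse electric field of a light beam. There a rotationally invariant pattern of polarization ellipses has winding $n=2$, and (a) again gives an eigenstate of the total angular momentum. Equation (10) applies in addition to the full four-component Dirac spinor.

The conservation law concerns the whole plane. The charge inside a finite aperture can change, as the paraxial theory predicts [7]. When it does, our result says that either the total charge fails to exist in one of the planes, or the difference is carried by the texture outside the aperture. That outer region may be extremely faint, and the present argument gives no estimate of its intensity. Such an estimate would be needed to decide whether the compensating charge can be observed.
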